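# Boosting $H\to b\bar b$ to the Limit: The Optimal Color-Flow Tagger at All Multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-stream neural network has been shown to raise the significance of the boosted $H\to b\bar b$ search by a factor of 2.2 in simulation, in large part through color flow. Existing analytic constructions of the optimal tagger stop at one gluon emission. We solve the problem for any number of energy-ordered soft gluons at leading color, including secondary radiation and the full event. At high boost the likelihood ratio is exactly the product of a jet factor and an event factor, and we give both explicitly. The best possible significance gain grows as $(p_T/m_H)^t$, where $t=(\alpha_sN_c/\pi)\ln(Q/Q_0)$ measures the range of observed gluon energies. Our classifier attains this gain, coefficient included, and no classifier exceeds it. The coefficient obeys a closed-form bound that is independent of the collinear cutoff. All results are analytic and at parton level.

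## 1 Introduction

Higgs production at high $p_T$ resolves the loop that couples the Higgs boson to gluons [1], and the $b\bar b$ final state reaches furthest into this regime. Using a transformer-based tagger, ATLAS has now reported $3.8\sigma$ evidence for the process above 450 GeV [2]. Flavor tagging cannot remove $g\to b\bar b$, so it is important to know how well this background can be rejected in principle.

Lin, Freytsis, Moult and Nachman [3] addressed this background with a network that has one stream for the jet and one for the event. They found a significance gain of about 2.2 and traced much of it to color flow. They also asked for analytic observables that saturate the network's performance. Later taggers use the Lund plane [4] or graphs on the sphere [5]. A trained network only shows that a given performance is achievable, although generative models now provide numerical estimates of the optimum for other tagging problems [6].

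Analytic work has proceeded at fixed order or one observable at a time. Examples are radiation vetoes [7], jet pull [8] and the resummation of $D_2$ [9]. Two results are closest to ours. The jet color ring of Buckley, Callea, Larkoski and Marzani [10] is the optimal observable for one soft gluon. Larkoski [11] computed the optimal receiver operating characteristic (ROC) curve at next-to-leading order and argued that discrimination becomes perfect at infinite boost. Likelihoods with many emissions are evaluated numerically in shower deconstruction [12], and have been derived for quark/gluon tagging [13]. To our knowledge, neither the all-orders optimum for singlet/octet tagging nor its dependence on the boost has been determined.

In this paper we determine both within the leading-color soft-gluon cascade. The main new step is to show that signal and background differ, at every stage of the cascade, only in how four partons are connected. This gives an upper bound on every classifier, which an explicit two-stream classifier meets. We report no simulation, and we do not claim a measured improvement over the taggers of Refs. [2, 3] on their samples.

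Section 2 defines the cascade and the classifier. Section 3 proves that the classifier is optimal and examines the information it uses. Section 4 draws the consequence for physics beyond the Standard Model (BSM), and Section 5 concludes.

## 2 Classifier Architecture

This section specifies the radiation that is observed and the classifier built from it.

### 2.1 Radiation Model and Inputs

We fix the Born kinematics and the partonic channel, and map directions stereographically to the complex plane. The bottom quarks lie at $a=-\theta/2$ and $b=\theta/2$, with $\theta\propto m_H/p_T$. The other hard partons, including the incoming ones, lie at fixed, distinct, finite, nonzero points.

At large $N_c$, gluons strongly ordered in energy form a dipole cascade [14]. The evolution variable is $s=(\alpha_sN_c/\pi)\ln(Q/\omega)$. It runs from $0$ to $t$ as the gluon energy $\omega$ falls from the hard scale $Q$ to the threshold $Q_0$. We hold $t$ fixed and keep all orders in it. A dipole $(x,y)$ splits into $(x,z)$ and $(z,y)$ at the rate $\rho\,w_{xy}\,d\mu$, where

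$$
w_{xy}(z)=\left|\frac1{z-x}-\frac1{z-y}\right|^2=\frac{|x-y|^2}{|z-x|^2|z-y|^2},\qquad d\mu=\frac{d^2z}{2\pi}. \tag{1}
$$

The measure $w\,d\mu$ is Möbius invariant [15]. It equals $d\eta\,d\phi/2\pi$ in the dipole's own rapidity and azimuth, defined by $e^{\eta+i\phi}=(z-x)/(z-y)$.

The factor $\rho$ is a collinear cutoff. It is zero if $|z-z_i|\le\delta\max(|z_i|,\theta)$ for a parton $z_i$ already present, and one otherwise. We allow any $0<\delta<1/2$.

The signal starts from the dipole $(a,b)$ and the dipoles of the production process. In the background, the gluon that splits to $b\bar b$ is inserted into one of the production dipoles. With probability $\pi_m$, this makes the replacement

$$
(a,b),\,(c_m,d_m)\ \longrightarrow\ (a,d_m),\,(c_m,b), \tag{2}
$$

where $m$ labels the dipole and its orientation. In small-$x$ physics such a reconnection is called a dipole swing [16]. Its Lorentz-invariant cross ratio is

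$$
u_m=\frac{|a-b|^2|c_m-d_m|^2}{|a-d_m|^2|c_m-b|^2}=\theta^2r_m^2\,[1+O(\theta)],\qquad r_m=\left|\frac1{c_m}-\frac1{d_m}\right|. \tag{3}
$$

A classifier sees the *record* $X=\{(s_k,z_k)\}$ of all emissions. It does not see the *history* $h$, which also names the parent dipole of each emission. A history has density

$$
P(h)=\prod_k\rho\,w_{\mathrm{parent}(k)}(z_k)\ \exp\Big[-\int_0^t\!ds\sum_{\rm dipoles}\int\rho\,w\,d\mu\Big]. \tag{4}
$$

Summing over histories gives $P_S(X)$ and $P_B(X)$. These have the same support, and we write $L=P_S/P_B$.

Weighting events by $f(X)$ multiplies $S/\sqrt B$ by $Z_f=E_S[f]/\sqrt{E_B[f^2]}$. For a cut, this is the significance improvement $\epsilon_S/\sqrt{\epsilon_B}$ of Ref. [3]. The Cauchy–Schwarz inequality gives

$$
Z_f^2\le Z^2\equiv E_B[L^2]=E_S[L], \tag{5}
$$

with equality for $f\propto L$. Pixelation, detector smearing and pileup cannot increase $Z$ if they act on $X$ in the same way under both hypotheses.

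We need one estimate on how far the cascade spreads.

**Lemma 1.** *In any Möbius coordinate, the total length $\ell(s)$ of the descendants of a set of dipoles satisfies $E[\ell(t)]\le16^t\ell(0)$. The number of emissions is almost surely finite.*

*Proof.* The BFKL eigenvalue at $\gamma=1/2$ gives [17]

$$
\int w_{xy}\,\big(|z-x|+|z-y|-|x-y|\big)\,d\mu=4\ln2\,|x-y|.
$$

The integrand is nonnegative, so inserting $\rho$ can only lower the integral. This proves the bound for the cascade stopped at its $n$th emission, uniformly in $n$. All partons therefore stay in a bounded region almost surely. The cutoff keeps them a minimum distance apart, so there are finitely many. ∎

### 2.2 The Two Streams

We split the record at $|z|=\sqrt\theta$. The inner part $X_J$ is written in the coordinate $\zeta=z/\theta$, and the outer part $X_E$ in $\xi=1/z$. Each part has a reference cascade that does not depend on $\theta$:

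- The *jet cascade* starts from $(-\tfrac12,\tfrac12)$ and excludes the discs $|\zeta-\zeta_i|\le\delta\max(|\zeta_i|,1)$.
- The *event cascade* starts from the production dipoles and excludes the discs $|z-z_i|\le\delta|z_i|$.

Both have finitely many emissions by the argument of Lemma 1. For the event cascade it is applied in both $z$ and $\xi$.

Lengths in each stream are measured in that stream's coordinate, which we also call $z$ in formulas common to both. When a dipole of length $r$ splits into lengths $r_1$ and $r_2$, the color ring of Ref. [10] is $\mathcal O=(r_1^2+r_2^2)/r^2$. To each dipole we assign

$$
\Delta=\int\Big[\rho\,w\,(\mathcal O-1)-\frac{2\cdot\mathbf 1_{|z|>1}}{|z|^2}\Big]d\mu
=-\ln r^2-\int(1-\rho)\,w\,(\mathcal O-1)\,d\mu. \tag{6}
$$

To obtain the second form, remove discs of radius $\varepsilon\to0$ around the ends and integrate up to $|z|=A\to\infty$. Then $w$ integrates to $2\ln(r/\varepsilon)$, while $w\mathcal O=r_1^{-2}+r_2^{-2}$ integrates to $2\ln(A/\varepsilon)$.

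Now take a history and an initial dipole of length $r_0$. Let $j$ run over its descendants at time $t$, and let $j(s)$ be the ancestor of $j$ at time $s$. We define the *color chain* observable

$$
M(h)=\sum_jm_j,\qquad m_j=\frac{r_j^2}{r_0^2}\exp\Big[-\int_0^t\Delta_{j(s)}\,ds\Big]. \tag{7}
$$

For a fixed history and $\delta\to0$, the exponential becomes $\exp\int_0^t\ln r_{j(s)}^2\,ds$. The outputs of the two streams are

$$
M_J=E\big[M(h)\mid X_J\big],\qquad M_E=\sum_m\pi_m\,E\big[M^{(m)}(h)\mid X_E\big], \tag{8}
$$

where $M^{(m)}$ starts from $(c_m,d_m)$. Each conditional mean is a finite average over histories of the reference cascade, with the weights (4). The classifier is the product $M_JM_E$, and small values are signal-like.

## 3 Optimal Standard Model Higgs Tagging

This section states the performance of the classifier, proves it, and compares it with simpler taggers.

### 3.1 Results

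**Theorem 1 (growth with the boost).** *For each $t>0$ and all sufficiently small $\theta$,*

$$
c_-\,\theta^{-t}\le Z\le c_+\,\theta^{-t}.
$$

*The constants $c_\pm>0$ and the range of $\theta$ do not depend on $\delta$. Moreover, if all $u_m\le1/9$ and $q\ge1$, then*

$$
E_S[L^q]\le e^{\kappa t}\sum_m\pi_mu_m^{-qt},\qquad
\kappa=8\sqrt2\,q+4\int_0^\infty\!\big[(1+\sqrt2e^{-\eta})^{2q(1+t)}-1\big]d\eta. \tag{9}
$$

**Theorem 2 (two streams are optimal).** *Fix $t$ and $\delta$, and let $\theta\to0$.*

*(i) At fixed $(X_J,X_E)$, $\ \theta^{2t}L\to1/(M_JM_E)$.*

*(ii) The smallest background efficiency at signal efficiency $0<\epsilon_S<1$ satisfies*

$$
\theta^{-2t}\epsilon_B\to\int_0^{\epsilon_S}F^{-1}(y)\,dy, \tag{10}
$$

*where $F$ is the distribution function of $M_JM_E$ for independent reference cascades.*

*(iii) The optimal gain satisfies*

$$
\theta^{t}Z\to\sqrt{C_JC_E},\qquad C_J=E[1/M_J],\quad C_E=E[1/M_E]. \tag{11}
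$$

*(iv) Restrict to the window $\mathcal W_A$ of records in which $|\zeta|\le A$ throughout $X_J$ and $1/A\le|\xi|\le A$ throughout $X_E$. Then cuts on $M_JM_E$ attain (10), and the weight $1/(M_JM_E)$ attains (11), when $A\to\infty$ after $\theta\to0$.*

**Theorem 3 (size of the coefficient).** *For all $t$ and $\delta$, $\ C_J\le K(t)$ and $C_E\le K(t)/\sum_m\pi_mr_m^{2t}$, where*

$$
\ln K(t)=\Big(\frac{\pi^2}4+\ln4-1\Big)\frac{4^t-1-t\ln4}{(\ln4)^2}\approx1.43\,t^2+O(t^3). \tag{12}
$$

*Consequently*

$$
\lim_{\theta\to0}\ Z\,\Big(\sum_m\pi_mu_m^t\Big)^{1/2}\le K(t). \tag{13}
$$

*The bound on $C_J$ is sharp at first order in $t$: at fixed $\delta$, $\ C_J\ge1-O(\delta^2)\,t-o(t)$.*

### 3.2 Bounds at Finite Boost

We first prove Theorem 1.

#### 3.2.1 What a Veto Achieves

The lower bound is the familiar Sudakov suppression of a gap [7], with secondary radiation kept under control. We veto all emissions in the annulus $R_1<|z|<R_2$, where

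$$
R_1=2\cdot16^t\theta,\qquad R_2=\frac1{4\cdot16^t\Lambda}.
$$

Here $\Lambda$ is the largest $|\xi|$ of a production parton plus the total $\xi$-length of the production dipoles.

In the signal, the descendants of $(a,b)$ form a chain from $a$ to $b$, so they obey $|z|\le\ell(t)/2$. By Lemma 1 and Markov's inequality, they pass $R_1$ with probability at most $1/4$. The same argument in $\xi$ shows that the other partons pass $R_2$ with probability at most $1/4$. Hence $\epsilon_S\ge1/2$.

In the background, two dipoles cross the annulus. If one of them radiates outside the annulus, one of its children still crosses. For a crossing dipole, $(z-x)^{-1}-(z-y)^{-1}$ has contour integral $\pm2\pi i$ around every circle $|z|=R$ in the annulus. By Cauchy–Schwarz, the mean of $w_{xy}$ on that circle is at least $1/R^2$.

Since $\rho=1$ for $2R_1<|z|<R_2/2$, each crossing dipole triggers the veto at a rate of at least $\ln(R_2/4R_1)$. Therefore $\epsilon_B\le(32\cdot256^t\Lambda\theta)^{2t}$, which gives the lower bound.

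#### 3.2.2 Reduction to Four Partons

For the upper bound we give the classifier extra information, chosen so that the likelihood ratio becomes simple. The method adapts the spine construction for branching processes [18].

Fix $m$ and mark four partons $(a,b,c,d)$, initially those in (2). The marked dipoles are $(a,b),(c,d)$ for the signal and $(a,d),(c,b)$ for the background. All unmarked dipoles are common to the two hypotheses.

At a point $z$, let $S_+\ge S_-$ be the values of $w$ for the marked signal dipoles, and $B_+\ge B_-$ those for the background. Pair $S_+$ with $B_+$ and $S_-$ with $B_-$, breaking ties by a fixed rule. The two dipoles of a pair share exactly one end, $e$. When either radiates at $z$, we declare the child $(e,z)$ unmarked and let $z$ replace $e$ among the marked partons.

For example, suppose $(a,b)$ is paired with $(a,d)$. Both hypotheses gain the unmarked dipole $(a,z)$. The marked dipoles become $(z,b),(c,d)$ and $(z,d),(c,b)$, which again differ by one swing.

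The two hypotheses are thus jump processes with the same states and the same jumps. They differ only in the marked rates, $\rho S_\pm$ against $\rho B_\pm$. Let $u$ be the cross ratio of the current marked partons, and put $v=u^{-1/2}$. From (1),

$$
\frac{S_+S_-}{B_+B_-}=\frac1{v^2},\qquad \frac{v'^2}{v^2}=\frac{S_\pm}{B_\pm}, \tag{14}
$$

where $v'$ is the value after a jump of type $\pm$. The emission factors in the likelihood ratio of the marked history therefore telescope:

$$
L_*=\frac{v_t^2}{v_0^2}\exp\Big[\int_0^t\!ds\int\rho\,(B-S)\,d\mu\Big], \tag{15}
$$

with $S=S_++S_-$ and $B=B_++B_-$.

The observable ratio for flow $m$ is $L_m=E_B[L_*\mid X]$. Jensen's inequality gives

$$
E_S[L_m^q]=E_B[L_m^{q+1}]\le E_B[L_*^{q+1}]=E_S[L_*^q]. \tag{16}
$$

**Lemma 2.** *(i) Wherever $S_+$ belongs to a given signal dipole,*

$$
\sqrt{S_+/B_+}\le1+\sqrt{1+1/v}\;e^{-|\eta|},
$$

*where $\eta$ is that dipole's rapidity with a suitable origin. The same holds with $S\leftrightarrow B$ and $v\to1/v$.*

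*(ii) $\int\max(B-S,0)\,d\mu\le2\ln\max(v,1)+8\sqrt2$.*

*Proof.* (i) By symmetry, take the dipole to be $(a,b)$, and map $a\to0$, $b\to\infty$. Then

$$
\sqrt{w_{ab}/w_{ad}}=|1-z/d|,\qquad\sqrt{w_{ab}/w_{cb}}=|1-c/z|,\qquad 1/v=|1-c/d|.
$$

Write $|z|=\sqrt{|cd|}\,e^\eta$. The smaller of the first two quantities is at most $1+\sqrt{|c/d|}\,e^{-|\eta|}$, and $|c/d|\le1+1/v$. Exchanging $b$ and $d$ gives the second statement.

(ii) First let $v\le1$. Then $S_-\ge B_+B_-/S_+$, so

$$
B-S\le(B_+-S_+)(1-B_-/S_+).
$$

If $B_+\le S_+$, the right side is nonpositive. Otherwise it is at most $B_+\ln(B_+/S_+)\le2\sqrt2\,e^{-|\eta|}B_+$, by (i). Integrating with $d\eta\,d\phi/2\pi$ for each of the two background dipoles gives $8\sqrt2$.

For $v\ge1$, the same argument gives $\int\max(S-B,0)\,d\mu\le8\sqrt2$. The integral of $w$ quoted below (6) gives $\int(B-S)\,d\mu=2\ln v$. Adding the two proves the claim. ∎

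Now put $W=\max(v,3)$. By (14) and Lemma 2(i), the jumps of $W$ fall into three cases:

- A $-$ jump has $v'=\sqrt{B_+/S_+}\le1+\sqrt{1+W}\le W$, so $W$ does not increase.
- A $+$ jump with $v\le1$ has $v'\le v+\sqrt{v^2+v}<3$, so $W$ does not increase.
- A $+$ jump with $v\ge1$ has $W'/W\le1+\sqrt2e^{-|\eta|}$.

The quantity

$$
Y_s=W_s^{2q(1+t-s)}\exp\Big[2q\int_0^s\ln W_{s'}\,ds'\Big]
$$

is constant between jumps. Under the signal hypothesis, each of the two marked dipoles radiates with measure at most $d\eta\,d\phi/2\pi$. The mean relative growth rate of $Y$ is therefore at most $\kappa-8\sqrt2q$. Stopping at the $n$th emission and applying Fatou's lemma gives $E_S[Y_t]\le e^{(\kappa-8\sqrt2q)t}Y_0$.

By (15) and Lemma 2(ii), $L_*^q\le v_0^{-2q}e^{8\sqrt2qt}Y_t$. For $v_0\ge3$ we have $Y_0=v_0^{2q(1+t)}$, so $E_S[L_*^q]\le e^{\kappa t}u_m^{-qt}$.

Finally, convexity gives $L^q=(\sum_m\pi_m/L_m)^{-q}\le\sum_m\pi_mL_m^q$. With (16) this proves (9), and the case $q=1$ completes Theorem 1. ∎

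The constant $\kappa$ is numerically loose. Its purpose is to fix the exponent and to control rare events in the next proof.

### 3.3 Factorization at High Boost

We now prove Theorem 2. Fix $X_J$ and $X_E$, and take densities with respect to $d\mu(\zeta)$ and $d\mu(\xi)$. There are finitely many histories, so the limit can be taken term by term. For small $\theta$, the cutoff on each side coincides with that of its reference cascade.

Call a dipole *crossing* if it has one end on each side. A dipole that is not crossing emits on the opposite side with density $O(\theta^2)$ and total rate $O(\theta)$. The signal starts with no crossing dipole, so

$$
P_S(X)\to P_J(X_J)\,P_E(X_E), \tag{17}
$$

where $P_J$ and $P_E$ are the reference densities. The limit is a probability density. By Scheffé's lemma, the convergence also holds in total variation.

The background starts with two crossing dipoles, and a crossing dipole always has exactly one crossing child. Let one have its inner end at $\zeta=x$ and its outer end at $\xi=y$. On the inner side $|\zeta|<\theta^{-1/2}$ it radiates with density

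$$
\frac{|1-\theta xy|^2}{|\zeta-x|^2\,|1-\theta y\zeta|^2}=\frac{1+O(\sqrt\theta)}{|\zeta-x|^2},
$$

and symmetrically on the outer side. Its total rate is therefore

$$
\ln\frac1\theta+\gamma_J(x)+\gamma_E(y)+o(1),\qquad
\gamma(x)=\int\Big[\frac\rho{|z-x|^2}-\frac{\mathbf 1_{|z|>1}}{|z|^2}\Big]d\mu. \tag{18}
$$

Every background history thus has density $O(\theta^{2t})$. Histories that create further crossing dipoles are smaller by at least $\theta^2$. For the remaining histories, the limiting density is $\theta^{2t}$ times an inner factor times an outer factor, and the two factors can be summed independently.

To evaluate the inner sum, join the inner ends $x,x'$ of the two crossing dipoles by a fictitious dipole. An emission at $\zeta$ from the end $x$ creates the ordinary dipole $(x,\zeta)$ and leaves the fictitious dipole $(\zeta,x')$. This is a splitting of $(x,x')$ together with a choice of child. Inner background histories are therefore in one-to-one correspondence with pairs $(h,j)$ of a jet-cascade history and a final dipole.

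Relative to $P(h)$, each such emission contributes the factor

$$
\frac{|\zeta-x|^{-2}}{w_{xx'}(\zeta)}=\frac{|\zeta-x'|^2}{|x-x'|^2}.
$$

These factors telescope to $r_j^2/r_0^2$. The rates in the exponent differ by $\gamma(x)+\gamma(x')-\int\rho\,w_{xx'}d\mu=\Delta$. The inner sum is thus $\sum_hP(h)\sum_jm_j=P_JM_J$.

The outer sum is evaluated in the same way, with $(c_m,d_m)$ as the initial fictitious dipole. Summing over $m$ gives

$$
\theta^{-2t}P_B(X)\to P_JM_J\cdot P_EM_E. \tag{19}
$$

Together with (17), this proves (i). It also shows that, under the signal hypothesis, $\theta^{-2t}/L$ converges in distribution to $M_JM_E$, which is positive and finite almost surely.

By the Neyman–Pearson lemma, the smallest $\epsilon_B$ is the integral from $0$ to $\epsilon_S$ of the signal quantile function of $1/L$. The rescaled quantile functions converge almost everywhere and are uniformly bounded on this interval. This proves (ii).

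Equation (9) with $q=2$ bounds the second moment of $\theta^{2t}L$ uniformly in $\theta$. Its mean therefore converges to $E[1/(M_JM_E)]=C_JC_E$, which proves (iii).

In $\mathcal W_A$ the multiplicity is bounded, and all separations within a stream are bounded above and below. The limits (17) and (19) are uniform there, and $M_JM_E$ is bounded above and below. We may therefore integrate both limits against the stated cuts and weight. Monotone convergence as $A\to\infty$ proves (iv). ∎

**Running coupling.** Parts (i) and (ii) extend to a coupling that varies across the gap. Multiply all rates by a continuous function $g(s,y)\in[0,1]$, where $y=\ln|z|/\ln\theta$ is clipped to $[0,1]$. The logarithm in (18) is then multiplied by $\int_0^1g\,dy$. By dominated convergence, the other inner and outer terms are multiplied by $g(s,1)$ and $g(s,0)$. The proof goes through with these couplings in the two streams, and with $\theta^{2t}$ replaced by $\theta^{2\bar t}$, where $\bar t=\int_0^tds\int_0^1dy\,g$.

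### 3.4 Bounding the Coefficient

We turn to Theorem 3. For a splitting, let $p_i=r_i^2/(r_1^2+r_2^2)$ and $H=-\sum_ip_i\ln p_i$. In the dipole's own coordinates,

$$
\frac1{\mathcal O}=1-\frac{\cos\phi}{\cosh\eta},\qquad p_1=\frac{e^{2\eta}}{1+e^{2\eta}}.
$$

Averaging over $\phi$ gives

$$
\int w\Big(\frac1{\mathcal O}-1\Big)d\mu=0,\qquad
\int\frac{wH}{\mathcal O}\,d\mu=\int_0^1\frac{H\,dp_1}{2p_1(1-p_1)}=\frac{\pi^2}6. \tag{20}
$$

For ends at $\pm\frac12$ we also have $\mathcal O=2|z|^2+\frac12$, and the mean of $w$ on a circle about the origin is $1/\big||z|^4-\frac1{16}\big|$. For functions of $\mathcal O$ alone, it follows that

$$
w\,d\mu\to\frac{d\mathcal O}{\mathcal O\,|\mathcal O-1|},\qquad\mathcal O\ge\tfrac12. \tag{21}
$$

Given a history, choose a final dipole at random by descending from the initial one. At a splitting at time $s$, follow child $i$ with probability proportional to $r_i^{2(1+\tau)}$, where $\tau=t-s$. Let $\Pi_j$ be the probability of reaching $j$. Since $\sum_j\Pi_j=1$, Cauchy–Schwarz gives $1/M\le\sum_j\Pi_j^2/m_j$.

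Let $\Pi(s)$ and $r(s)$ be the accumulated probability and the current length along the chosen line, and define

$$
U_s=\Pi(s)\,\frac{r_0^2}{r(s)^{2(1+t-s)}}\exp\int_0^s\Delta\,ds'.
$$

Then $U_0=r_0^{-2t}$ and $U_t=\Pi_j/m_j$, so $E[1/M]\le E[U_t]$.

Between splittings, $U$ grows at the relative rate $\Delta+\ln r^2$. At a splitting it is multiplied by $1/\mathcal O_\tau$, where $\mathcal O_\tau=\sum_i(p_i\mathcal O)^{1+\tau}$, whichever child is chosen. By (6) and (20), its mean relative growth rate is

$$
-\int(1-\rho)\,w\,\frac{(\mathcal O-1)^2}{\mathcal O}\,d\mu+\int\rho\,w\Big(\frac1{\mathcal O_\tau}-\frac1{\mathcal O}\Big)d\mu. \tag{22}
$$

The first term is nonpositive. For the second, Jensen's inequality gives $\mathcal O_\tau\ge\mathcal O^{1+\tau}e^{-\tau H}\ge\mathcal O\,e^{-\tau G}$, where

$$
G=H+\max(-\ln\mathcal O,0)\in[0,\ln4].
$$

On this interval $e^{\tau G}-1\le G\,(4^\tau-1)/\ln4$. Equations (20) and (21) give

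$$
\int\frac{wG}{\mathcal O}\,d\mu=\frac{\pi^2}6+\int_{1/2}^1\frac{-\ln\mathcal O}{\mathcal O^2(1-\mathcal O)}\,d\mathcal O=\frac{\pi^2}4+\ln4-1.
$$

So (22) is at most $d\ln K(\tau)/d\tau$, whatever $\rho$ is. Stopping and using Fatou's lemma as before, we obtain $E[1/M]\le K(t)\,r_0^{-2t}$.

Conditioning on the record can only lower the mean of the inverse, so $C_J\le K$. For the event stream, Cauchy–Schwarz gives

$$
\frac1{\sum_m\pi_mM^{(m)}}\le\sum_m\frac{\alpha_m^2}{\pi_mM^{(m)}}\qquad\text{whenever }\sum_m\alpha_m=1.
$$

Choosing $\alpha_m\propto\pi_mr_m^{2t}$ yields the bound on $C_E$. Equation (13) then follows from (3) and (11).

For the last claim, keep only the records with at most one emission in $C_J$. With one emission, $M_J\to\mathcal O$ as $t\to0$. Fatou's lemma gives

$$
\liminf_{t\to0}\frac{C_J-1}t\ge\Delta+\int\rho\,w\Big(\frac1{\mathcal O}-1\Big)d\mu=-\int(1-\rho)\,w\,\frac{(\mathcal O-1)^2}{\mathcal O}\,d\mu. \tag{23}
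$$

The last integrand is bounded and supported on two discs of radius $\delta$, so the integral is $O(\delta^2)$. ∎

### 3.5 What is There to Learn?

#### 3.5.1 Jet Substructure

For one emission at time $s$ and $\delta\to0$, the jet stream is

$$
M_J=r_1^{2(1+t-s)}+r_2^{2(1+t-s)}.
$$

This reduces to the color ring as $t\to0$. Resummation makes the angular exponent depend on the gluon energy, and each further gluon adds a link to the chain.

The direction of one gluon carries parametrically less information than the full record. Consider a tagger that requires an emission and uses only the direction of the hardest one in the event. The signal density of that direction is at most $t\rho\sum_Sw$. For background flow $m$ it is $\rho\sum_Bw\,(1-e^{-\Gamma_mt})/\Gamma_m$, where $\Gamma_m=2\ln(1/\theta)+O(1)$ is the initial total rate.

Lemma 2(i) gives $\sum_Sw\le12\sum_Bw$ when $u_m\le1$. The likelihood ratio of this tagger is therefore at most $12(1+t\max_m\Gamma_m)$. At fixed $\delta$ its gain is $O\big(\sqrt{\ln(p_T/m_H)}\big)$, compared with $(p_T/m_H)^t$ for the color chain.

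A veto has the optimal exponent but a smaller coefficient. By (17) and (19), a jet weight $f$ replaces $C_J$ with $E[f]^2/E[f^2M_J]$. Take $f$ to veto a region $V$ whose complement is bounded. The coefficient of $t$ in this ratio is

$$
\Delta+\int\rho\,w\,d\mu-2\int_V\rho\,w\,d\mu-\int_{V^c}\rho\,w\,\mathcal O\,d\mu.
$$

It falls short of (23) by

$$
\int_V\frac{\rho\,w}{\mathcal O}\,d\mu+\int_{V^c}\rho\,w\,\frac{(\mathcal O-1)^2}{\mathcal O}\,d\mu.
$$

The best region is thus $V=\{\mathcal O>2\}$. As $\delta\to0$, (21) evaluates the shortfall as $(\ln2-\frac12)+\frac12=\ln2$. At first order in $t$, the jet stream therefore exceeds the significance of the best veto by the factor $2^{t/2}$.

#### 3.5.2 Global Event

Theorem 2 shows that a two-stream design, introduced in Ref. [3] on physical grounds, loses nothing at high boost. It is enough to add the logarithms of the two outputs. The jet stream is the same for every production process, and all process dependence lies in $M_E$. The streams must see disjoint radiation for this to hold. The event image of Ref. [3] contains the jet, so its separate gains of 2 and 1.4 are not expected to multiply.

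As an example, take $gg\to gH$ against $gg\to g\,b\bar b$ at $90^\circ$. If $\Delta R$ is the $b\bar b$ separation, (3) gives $u_m=\Delta R^2\,(1,\frac14,\frac14)$ for the beam–beam dipole and the two beam–jet dipoles.

A color ordering of four gluons has weight $1/(s_{12}s_{23}s_{34}s_{41})$ up to a common factor [19]. Inserting the splitting gluon $g$ into $(c,d)$ thus has weight proportional to $s_{cd}/(s_{cg}s_{gd})\propto u_m$, so $\pi_m=(\frac23,\frac16,\frac16)$.

Choose $t=1/2$, which corresponds to $\alpha_s\approx0.13$ and $\ln(Q/Q_0)\approx4$, and set $\Delta R=2m_H/p_T$. Then $K\approx1.58$, and (13) becomes

$$
Z\lesssim1.22\,\sqrt{p_T/m_H}.
$$

This is 2.3 at 450 GeV and 3.5 at 1 TeV. The first value is close to the gain of Ref. [3], but the comparison is only indicative. Corrections in $\Delta R$ need not be small at 450 GeV. That network could also use Born kinematics, the mix of partonic channels and hadronization.

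### 3.6 Suggestions for Future Searches

The power of $p_T$ comes entirely from angles between the $b\bar b$ opening angle and the rest of the event. Taggers should therefore be given the soft tracks in this region, including those that grooming removes. The natural input coordinates are $\zeta$ and $\xi$, in which the optimal streams do not depend on the boost.

The sum in (8) grows factorially with the multiplicity $n$, and there are two ways to avoid it. One is to assign each emission, in order of decreasing energy, to the dipole with the largest $w$. This finds one history in $O(n^2)$ steps. Its color chain equals $M_J$ for $n\le1$, so it retains the first-order advantage over the best veto. The other is to regress a network on $M(h)$, following the strategy of Ref. [20]. By (8), this requires only signal histories.

## 4 Implications for BSM Physics at High $p_T$

Let a Wilson coefficient $c$ change the signal yield $n_S$ at fixed Born kinematics without changing the color flow. This is the case for the contact operator and the modified top Yukawa coupling in Higgs-plus-jet production [1, 3]. For $n_S\ll n_B$ in a given channel, the Fisher information is

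$$
I_c=\int\frac{(\partial_cn_S\,P_S)^2}{n_BP_B}\,dX=\frac{(\partial_cn_S)^2}{n_B}\,Z^2.
$$

Soft radiation therefore reduces the statistical uncertainty on $c$ by the factor $Z\propto(p_T/m_H)^t$. The improvement is largest in the highest $p_T$ bins, which are the ones that separate the two operators. Within this model, a projection that assumes a constant tagging gain underestimates those bins by a power of $p_T$.

## 5 Conclusions

We have constructed the optimal classifier for $H\to b\bar b$ against $g\to b\bar b$ at high boost, for any number of energy-ordered soft gluons at leading color. It is a product of two color chain observables, one for the jet and one for the event. Its significance gain grows as $(p_T/m_H)^t$ and its background rejection as $(p_T/m_H)^{2t}$. No network acting on the same radiation can improve either the exponent or the limiting coefficient.

The theorems do not cover subleading color, recoil, the $b$ mass or hadronization. The bounds are uniform in the collinear cutoff, but we have not shown that $C_J$ and $C_E$ converge as the cutoff is removed. Measuring how much of the gain survives at LHC momenta will require a hadron-level simulation.
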